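\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Example}[Definition]{Example}
\newtheorem{Conjecture}[Definition]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{Algebraic nodal surfaces of a single Laplace eigenfunction and injectivity sets for the spherical mean transform in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study algebraic hypersurfaces in $\R^d$, regular at infinity, on which a single Herglotz solution of the Helmholtz equation vanishes. At a given frequency, the two leading forms of the defining polynomial determine all its other coefficients up to countably many choices. Consequently, in contrast with spheres, almost no hypersurface of degree at least three is nodal at any frequency. An explicit criterion excludes, for example, all Fermat hypersurfaces of degree at least three. We also prove the Agranovsky--Quinto cone conjecture, in every dimension and without compactness of the support, for all rapidly decreasing functions whose first nonzero moment form is irreducible. The general conjecture is not proved here.
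\end{abstract}

\section{Introduction}

A surface on which many Laplace eigenfunctions vanish is expected to be special. Bourgain and Rudnick \cite{BR} proved results of this kind on flat tori. In $\R^d$ the corresponding statement is the conjecture of Agranovsky and Quinto \cite{AQ1}: a common nodal hypersurface of the spectral components of a compactly supported function is a harmonic cone. Agranovsky \cite{A2} treated ruled surfaces in $\R^3$.

The Euclidean arguments use all frequencies at once. One first shows that the surface is algebraic, and then studies the propagation of waves from the edge of the support. We show that, once the surface is algebraic, {\it one frequency already imposes strong rigidity}. The reason is that a polynomial dividing an eigenfunction is an orthogonal polynomial for a positive weight, and so are its first derivatives.

The resulting theorems hold in every dimension and involve neither rulings nor supports. They separate degree two from all higher degrees, and they yield two cases of the cone conjecture. Section \ref{S:concl} explains what is missing for the whole conjecture.

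\section{Content}
Sections 3--5 contain the statements, the earlier work and the plan of the proof. The estimates are in Section 6 and the orthogonality relations in Section 7. The main theorems are proved in Sections 8--10. Section 11 replaces the sphere of frequencies by an arbitrary convex surface, and Section 12 contains concluding remarks.

\section{Main results}

Throughout, $d\ge2$ and polynomials are real. A polynomial of degree $n$ is written as
$$Q=Q_n+Q_{n-1}+\dots+Q_0=Q_n+Q_{n-1}+Q_{\le n-2},$$
where $Q_j$ is a form of degree $j$. We fix any norm $\|\cdot\|$ on the polynomials of degree at most $n$.

\subsection{Nodal surfaces version}

A {\bf Herglotz wave} of frequency $\lambda>0$ is a function
$$\varphi(x)=\int_{S^{d-1}}e^{i\lambda x\cdot\omega}g(\omega)\,d\omega,\qquad g\in L^2(S^{d-1}).$$
It satisfies $\Delta\varphi=-\lambda^2\varphi$ and extends to an entire function on $\C^d$.

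\begin{Definition}
A polynomial $Q$ is {\bf $\lambda$-nodal} if some nonzero Herglotz wave of frequency $\lambda$ equals $Q\psi$ with $\psi$ entire. A form $P$ is {\bf regular} if $\nabla P\ne0$ on $\R^d\setminus\{0\}$. A polynomial is {\bf regular at infinity} if its leading form is regular.
\end{Definition}

Definite forms and generic forms are regular. By a {\bf regular piece} of $Q^{-1}(0)\subset\R^d$ we mean a nonempty relatively open subset on which $\nabla Q\neq0$. An irreducible $Q$ is $\lambda$-nodal as soon as a nonzero Herglotz wave of frequency $\lambda$ vanishes on one regular piece, however small (Lemma \ref{L:div}).

\begin{Theorem}\label{T:rigid}
Let $P$ be a regular form of degree $n\ge2$. The set of $1$-nodal polynomials with leading form $P$ is a countable union of sets $\mathcal N_k$ such that, for some constants $L_k$,
$$\|Q_{\le n-2}-Q'_{\le n-2}\|\le L_k\|Q_{n-1}-Q'_{n-1}\|,\qquad Q,Q'\in\mathcal N_k.$$
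In particular, at most countably many $1$-nodal polynomials have the leading form $P$ and a prescribed form $Q_{n-1}$.
\end{Theorem}

For $Q=|x|^2-r^2$ the last assertion is the countability of the zeros of Bessel functions. In that case the condition on $r$ can always be met by changing the frequency. In higher degrees this is no longer possible.

\begin{Theorem}\label{T:generic}
Let $P$ be a regular form of degree $n\ge3$. In the affine space of polynomials with leading form $P$, those which are $\lambda$-nodal for at least one $\lambda>0$ form a set of Hausdorff codimension at least
$$\binom{d+n-2}{d}-1\ \ge\ d .$$
\end{Theorem}

Individual surfaces can be tested by the following criterion.

\begin{Theorem}\label{T:explicit}
Let $Q$ have degree $n\ge2$ and be regular at infinity. Suppose there are polynomials $B_0,\dots,B_d$ of degree at most $n-2$ such that
\begin{equation}\label{E:cert}
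B_0Q+\sum_{j=1}^dB_j\,\partial_jQ\quad\text{is nonnegative on $\R^d$ and not identically zero.}
\end{equation}
Then $Q$ is not $\lambda$-nodal for any $\lambda>0$.
\end{Theorem}

\begin{Example}\label{Ex}\rm
For $n\ge3$ linear multipliers are allowed, and the theorem covers:
\begin{enumerate}
\item $Q=P-c$, where $P$ is a regular form and $c\ne0$, because $x\cdot\nabla Q-nQ=nc$;
\item every convex polynomial with definite leading form, because $(x-a)\cdot\nabla Q\ge0$ when $a$ is a minimum point of $Q$.
\end{enumerate}
Thus no nonzero Herglotz wave vanishes on an open piece of the Fermat hypersurface $x_1^n+\dots+x_d^n=1$, $n\ge3$.

The far field operator of a sound-soft obstacle is injective exactly when no interior Dirichlet eigenfunction of that frequency is a Herglotz wave \cite{CK}. For the obstacle $x_1^4+x_2^4+x_3^4\le1$ it is therefore injective at every frequency.
\end{Example}

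The next result concerns families of eigenfunctions. No regularity of the family in $\lambda$ is assumed.

\begin{Theorem}\label{T:cone}
Let $Q$ have degree $n\ge2$ and be regular at infinity, and let $Q_{n-1}=a\cdot\nabla Q_n$ for some $a\in\R^d$. If $Q$ is $\lambda$-nodal for uncountably many $\lambda$, then $Q(x)=Q_n(x+a)$, and $Q_n$ divides a nonzero harmonic form.
\end{Theorem}

\subsection{Injectivity sets version}

For a continuous function $f$, let $N_f$ be the set of points $x$ such that $f$ has zero mean on every sphere centered at $x$. A set $\Sigma$ is an {\bf injectivity set} for a class of functions if $\Sigma\subset N_f$ implies $f=0$ in that class.

\begin{Corollary}\label{C:Lp}
Let $Q$ be irreducible, of degree $n\ge2$ and regular at infinity. Assume one of the following:
\begin{enumerate}
\item $Q$ satisfies (\ref{E:cert}), or $n\ge3$ and $Q$ is outside the exceptional set of Theorem \ref{T:generic};
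\item $Q_{n-1}=a\cdot\nabla Q_n$ for some $a$, and no translate of $Q$ divides a nonzero harmonic form.
\end{enumerate}
Then every regular piece of $Q^{-1}(0)$ is an injectivity set for continuous functions in $L^p(\R^d)$, $1\le p\le2$.
\end{Corollary}

Our last main result has no hypothesis on the surface. Call $f$ {\bf rapidly decreasing} if $\int|y|^k|f(y)|\,dy<\infty$ for all $k\ge0$, and define its {\bf moment forms} by
$$\Phi_j(\xi)=\frac1{j!}\int(\xi\cdot y)^jf(y)\,dy .$$
If $f\ne0$ has compact support or decays exponentially, then some $\Phi_j$ is nonzero.

\begin{Theorem}\label{T:moment}
Let $f$ be real, continuous and rapidly decreasing, and suppose it has a first nonzero moment form $\Phi_M$. If $\Phi_M$ is irreducible over $\R$, or if $M\le3$, then
$$N_f\subset(a+h^{-1}(0))\cup V,$$
where $a\in\R^d$, $h$ is a nonzero harmonic form, and $V$ is an algebraic set with $\dim V\le d-2$.
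\end{Theorem}

\section{Background}

\begin{Conjecture}[\cite{AQ1}]\label{Conj}
The conclusion of Theorem \ref{T:moment} holds for every nonzero compactly supported continuous function.
\end{Conjecture}

It was proved for $d=2$ in \cite{AQ1}, and for finitely supported distributions in \cite{AQ2}. Geometric restrictions on $N_f$ were obtained in \cite{AK}, and ruled surfaces in $\R^3$ were studied in \cite{A2}. Among cones, exactly the harmonic ones fail to be injectivity sets \cite{AVZ}. Boundaries of bounded domains are injectivity sets in $L^p$ for $p\le2d/(d-1)$ \cite{ABK}; this range contains no nonzero Herglotz wave.

At one frequency the question belongs to the theory of Heisenberg uniqueness pairs \cite{HM}. The known cases include lines and circles \cite{L,Sj}, hyperplanes \cite{GJ}, cones \cite{Sr}, and hypersurfaces crossing at an angle incommensurable with $\pi$ \cite{FGJ}. Closest in spirit to our approach is the work of Rigat and Wielonsky \cite{RW}, who derive uniqueness pairs from boundary value problems and apply this to operators of order at most two. In scattering theory, the failure of Dirichlet eigenfunctions to extend outside the domain was studied by Eckmann and Pillet \cite{EP}.

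Our tools have classical sources. The division estimate is Malgrange's. The basic bound for Herglotz waves is due to Agmon and H\"ormander \cite{AH}, and its improvement near a hypersurface is a crude relative of the estimates in \cite{BGT}. After a Fourier transform, our orthogonality relations become identities of Rellich--Pohozaev type for $Q(D)$ in a ball. Their algebraic model is the orthogonality of a harmonic form to polynomials of lower degree, which underlies the Brelot--Choquet theorem \cite{BC}. In Section \ref{S:moment} we use the moment polynomials of Lin and Pinkus (see \cite{AQ1}) and the lift to a paraboloid (see \cite{A1}).

\section{The strategy of the proof of the main result}

\noindent{\bf Step 1.} A Herglotz wave $\varphi=Q\psi$ of frequency $1$ has its spectrum on the unit sphere. The quotient $\psi$ has its spectrum in the closed unit ball, and it decays faster than $\varphi$.

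\smallskip\noindent{\bf Step 2.} If $\deg B\le n-2$, then $B\psi$ decays fast enough that its spectrum can be pushed into the open ball without changing, in the limit, its pairing with a Herglotz wave. So $B\psi$ is orthogonal to {\it all} Herglotz waves of frequency $1$.

\smallskip\noindent{\bf Step 3.} For two nodal polynomials we get $\int B(Q-Q')\psi\overline{\psi'}\,dx=0$. When $\psi'$ is close to $\psi$, the weight $\psi\overline{\psi'}$ is close to a positive one. Hence the top part of $Q-Q'$ controls the rest.

\section{Preliminary observations}

\begin{Lemma}\label{L:div}
If $Q$ is irreducible over $\R$ and an entire function $\varphi$ vanishes on a regular piece of $Q^{-1}(0)$, then $\varphi/Q$ is entire.
\end{Lemma}
\pf If $Q$ were reducible over $\C$, it would be a constant multiple of $q\bar q$ and would have no regular real zeros. So the complex zero set of $Q$ is an irreducible hypersurface, and its smooth part is connected. The regular piece is a maximal totally real submanifold of it. Therefore $\varphi$ vanishes on the whole complex hypersurface, and is divisible by its reduced equation $Q$.
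\epf

Put
\begin{equation}\label{E:scale}
Q^\lambda(x)=\lambda^nQ(x/\lambda)=\sum_{j=0}^n\lambda^jQ_{n-j}(x).
\end{equation}
Then $Q$ is $\lambda$-nodal if and only if $Q^\lambda$ is $1$-nodal. In this section and the next, all Herglotz waves have frequency $1$.

We write $\jx=(1+|x|^2)^{1/2}$, and call the support of the Fourier transform the spectrum. Fix $\eta\in C_0^\infty(\{|\xi|<1/2\})$ with $\eta\ge0$ and $\int\eta=1$, and let
$$\chi(x)=\int e^{ix\cdot\xi}\eta(\xi)\,d\xi .$$
Then $\chi(0)=1$, $|\chi|\le1$, and $|\chi(x)|\ge1/2$ for $|x|\le1$.

\begin{Lemma}\label{L:H}
Let $P$ be a regular form of degree $n\ge2$, and set
$$m(x)=\frac{\jx^{n-1}}{\jx^{n-1}+|P(x)|}.$$
For every Herglotz wave $\varphi$ with density $g$ and every $R\ge1$,
\begin{align}
\int_{|x|<R}|\varphi|^2\,dx&\le CR\,\|g\|_2^2,\label{E:AH}\\
\int_{|x|<R}m^2|\varphi|^2\,dx&\le CR^{3/4}\|g\|_2^2,\label{E:gain}
\end{align}
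where $C$ depends only on $d$ and $P$.
\end{Lemma}
\pf We have $\chi(x/R)\varphi(x)=\int e^{ix\cdot\xi}G(\xi)\,d\xi$, where
$$G(\xi)=\int_{S^{d-1}}R^d\eta(R(\xi-\omega))\,g(\omega)\,d\omega .$$
The kernel has integral $1$ in $\xi$ and at most $CR$ in $\omega$. Schur's test and Plancherel's theorem give (\ref{E:AH}).

It suffices to prove (\ref{E:gain}) for the shells $R\le|x|\le2R$ with $R\ge4$, and then to sum dyadically. Put $\rho=R^{1/2}$. Cover the shell by balls of radius $\rho$ whose centers $x_\nu$ belong to $\rho d^{-1/2}\mathbb Z^d$ and satisfy $R/2\le|x_\nu|\le3R$. On the ball about $x_\nu$, Taylor's formula gives
$$P(x)=|\nabla P(x_\nu)|\,\ell_\nu(x)+O(R^{n-1}),$$
where $\ell_\nu$ is an affine function with unit gradient $e_\nu$. Regularity gives $|\nabla P(x_\nu)|\ge cR^{n-1}$. Hence $m\le C(1+|\ell_\nu|)^{-1}$ on the part of the shell inside this ball.

The function $u_\nu(x)=\chi((x-x_\nu)/\rho)\varphi(x)$ has its spectrum in the set $\big||\xi|-1\big|\le1/\rho$. Every line meets this set in a subset of length at most $4\rho^{-1/2}$. Use Plancherel's theorem in the variables orthogonal to $e_\nu$, and the Cauchy--Schwarz inequality in the remaining frequency variable. For every $t$ we obtain
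$$\int_{\{\ell_\nu=t\}}|u_\nu|^2\le C\rho^{-1/2}\|u_\nu\|_2^2 .$$
Integrating against $(1+|t|)^{-2}dt$ and summing over $\nu$, we get
$$\int_{R\le|x|\le2R}m^2|\varphi|^2\,dx\le C\rho^{-1/2}\sum_\nu\|u_\nu\|_2^2 .$$
The rapid decay of $\chi$ implies $\sum_\nu|\chi((x-x_\nu)/\rho)|^2\le C(1+|x|/R)^{-2}$. By (\ref{E:AH}), the last sum is therefore at most $CR\|g\|_2^2$. Since $\rho^{-1/2}R=R^{3/4}$, this proves (\ref{E:gain}).
\epf

\begin{Lemma}\label{L:psi}
Let $Q$ have degree $n\ge2$ and be regular at infinity. Let $\varphi=Q\psi$ be a Herglotz wave, with $\psi$ entire. Then $\psi$ is bounded on $\R^d$, its spectrum lies in $\{|\xi|\le1\}$, and
\begin{equation}\label{E:psi}
\int_{|x|<R}\jx^{2n-2}\big(|\psi|^2+|\nabla\psi|^2\big)\,dx\le CR^{3/4},\qquad R\ge1 .
\end{equation}
In particular, $\psi$ belongs to the separable Hilbert space $X=L^2(\R^d,\jx^{2n-3}dx)$.
\end{Lemma}
\pf Let $\widetilde Q=(\sum_\alpha|\partial^\alpha Q|^2)^{1/2}$. Malgrange's inequality (see \cite[Section 7.3]{H}) states that for every entire $\psi$ and every $\zeta\in\C^d$,
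$$\widetilde Q(\zeta)|\psi(\zeta)|\le C_{n,d}\int_{z\in\C^d,\ |z|<1}|(Q\psi)(\zeta+z)|\,dV(z).$$
The function $\widetilde Q$ is bounded below by a positive constant, and $|\varphi(\zeta)|\le Ce^{|{\rm Im}\,\zeta|}$. So $|\psi(\zeta)|\le Ce^{|{\rm Im}\,\zeta|}$, and the Paley--Wiener--Schwartz theorem gives the assertion about the spectrum.

For large real $x$ we have $|\nabla Q(x)|\ge c|x|^{n-1}$ and $|Q_n(x)|\le|Q(x)|+C|x|^{n-1}$. Therefore
$$\widetilde Q(x)\ge c\big(\jx^{n-1}+|Q_n(x)|\big),\qquad x\in\R^d.$$
By Taylor's formula, $\widetilde Q(x)\le C\widetilde Q(x+z)$ for $|z|\le1$. Malgrange's inequality and Cauchy's estimates now give, with $m$ defined by $P=Q_n$,
$$\jx^{n-1}\big(|\psi(x)|+|\nabla\psi(x)|\big)\le C\,m(x)\int_{|z|<2}|\varphi(x+z)|\,dV(z).$$
For $|z|<2$, the function $\varphi(\cdot+z)$ is a Herglotz wave whose density has norm at most $e^2\|g\|_2$. Square the last inequality and apply (\ref{E:gain}) to obtain (\ref{E:psi}). Finally, the shell $R\le|x|\le2R$ contributes $O(R^{-1/4})$ to $\|\psi\|_X^2$.
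\epf

\section{Orthogonality relations}

\begin{Lemma}\label{L:orth}
In the setting of Lemma \ref{L:psi}, let $u=B\psi$ or $u=B\,\partial_j\psi$, where $\deg B\le n-2$. Then for every Herglotz wave $\varphi'$ the product $u\overline{\varphi'}$ is integrable, and
$$\int_{\R^d}u\,\overline{\varphi'}\,dx=0 .$$
\end{Lemma}
\pf For $0\le\varepsilon\le1/2$ put $u_\varepsilon(x)=\chi(\varepsilon x)\,u((1-\varepsilon)x)$, so that $u_0=u$. By (\ref{E:psi}) and (\ref{E:AH}),
\begin{equation}\label{E:tail}
\int_{R\le|x|\le2R}|u_\varepsilon||\varphi'|\,dx\le CR^{-1}R^{3/8}R^{1/2}=CR^{-1/8},
\end{equation}
uniformly in $\varepsilon$. In particular, $u\overline{\varphi'}$ is integrable.

The spectrum of $u$ lies in the closed unit ball. For $\varepsilon>0$ it follows that $u_\varepsilon$ is a Schwartz function with spectrum in $\{|\xi|\le1-\varepsilon/2\}$. If $g'$ is the density of $\varphi'$, then
$$\int u_\varepsilon\overline{\varphi'}\,dx=\int_{S^{d-1}}\widehat{u_\varepsilon}(\omega)\overline{g'(\omega)}\,d\omega=0 .$$
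As $\varepsilon\to0$, we have $u_\varepsilon\to u$ locally uniformly. The bound (\ref{E:tail}) justifies the passage to the limit.
\epf

\begin{Proposition}\label{P:orth}
Let $Q$ and $Q'$ have degree $n\ge2$ and be regular at infinity. Let $\varphi=Q\psi$ and $\varphi'=Q'\psi'$ be Herglotz waves, with $\psi,\psi'$ entire. If $\deg B\le n-2$, then
\begin{gather}
\int B\,(Q-Q')\,\psi\overline{\psi'}\,dx=0,\label{E:two}\\
\int BQ\,|\psi|^2dx=0,\qquad\int B\,\partial_jQ\,|\psi|^2dx=0\quad(1\le j\le d).\label{E:one}
\end{gather}
All the integrals converge absolutely.
\end{Proposition}
\pf Because the polynomials are real,
\begin{align*}
B(Q-Q')\psi\overline{\psi'}&=\varphi\,\overline{B\psi'}-B\psi\,\overline{\varphi'},\\
BQ|\psi|^2&=B\psi\,\overline\varphi,\\
B\,\partial_jQ\,|\psi|^2&=\partial_j\varphi\,\overline{B\psi}-B\,\partial_j\psi\,\overline\varphi .
\end{align*}
The derivative $\partial_j\varphi$ is again a Herglotz wave, with density $i\omega_jg$. Lemma \ref{L:orth} applies to each term on the right, or to its conjugate.
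\epf

\section{One frequency. Proofs of Theorems \ref{T:rigid}, \ref{T:generic} and \ref{T:explicit}}

\subsection{Proof of Theorem \ref{T:rigid}}

Let $\psi_0\in X\setminus\{0\}$. A nonzero polynomial vanishes only on a null set. So the quadratic form $B\mapsto\int B^2|\psi_0|^2dx$ is positive definite on the polynomials of degree at most $n-2$.

If $\deg B\le n-2$ and $\deg A\le n-1$, then $|AB|\le C\|A\|\|B\|\jx^{2n-3}$. Hence there are a ball $U\subset X$ centered at $\psi_0$ and constants $c,C>0$ such that
\begin{equation}\label{E:ball}
{\rm Re}\int B^2\psi\overline{\psi'}\,dx\ge c\|B\|^2,\qquad
\Big|\int AB\,\psi\overline{\psi'}\,dx\Big|\le C\|A\|\|B\|
\end{equation}
for all such $A,B$ and all $\psi,\psi'\in U$. Since $X$ is separable, countably many of these balls $U_k$ cover $X\setminus\{0\}$.

Let $\mathcal N_k$ consist of the polynomials $Q$ with leading form $P$ such that $Q\psi$ is a Herglotz wave of frequency $1$ for some entire $\psi\in U_k$. By Lemma \ref{L:psi}, these sets exhaust the $1$-nodal polynomials with leading form $P$.

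For $Q,Q'\in\mathcal N_k$ put
$$A=Q_{n-1}-Q'_{n-1},\qquad B=Q_{\le n-2}-Q'_{\le n-2}.$$
Identity (\ref{E:two}), with this $B$, reads $\int B(A+B)\psi\overline{\psi'}\,dx=0$. By (\ref{E:ball}) we get $c\|B\|^2\le C\|A\|\|B\|$, which is the required inequality.
\epf

\subsection{Proof of Theorem \ref{T:generic}}

Let $D$ be the dimension of the space of forms of degree $n-1$. By Theorem \ref{T:rigid}, each $\mathcal N_k$ is the graph of a Lipschitz map defined on a subset of $\R^D$. By (\ref{E:scale}), the set in question is the union of the images of $\mathcal N_k\times(0,\infty)$ under the smooth map $(Q,\lambda)\mapsto Q^{1/\lambda}$. Its Hausdorff dimension is therefore at most $D+1$.

The ambient affine space has dimension $D+\binom{d+n-2}{d}$, and the binomial coefficient is at least $d+1$ when $n\ge3$.
\epf

\subsection{Proof of Theorem \ref{T:explicit}}

Condition (\ref{E:cert}) is preserved by dilations, so we may assume $\lambda=1$. Let $Q\psi$ be a Herglotz wave, and let $E$ be the polynomial in (\ref{E:cert}). The relations (\ref{E:one}) give $\int E|\psi|^2dx=0$. Since $E>0$ almost everywhere, $\psi=0$.
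\epf

\section{Many frequencies. Proofs of Theorem \ref{T:cone} and Corollary \ref{C:Lp}}

\subsection{Proof of Theorem \ref{T:cone}}

Translations preserve Herglotz waves. After replacing $Q(x)$ by $Q(x-a)$, we may assume $Q_{n-1}=0$. All the polynomials $Q^\lambda$ then have the same two leading forms.

For uncountably many $\lambda$ the polynomial $Q^\lambda$ is $1$-nodal. So there are $\lambda\neq\mu$ with $Q^\lambda$ and $Q^\mu$ in the same $\mathcal N_k$. Theorem \ref{T:rigid} gives $Q^\lambda=Q^\mu$, and (\ref{E:scale}) then gives $Q=Q_n$.

Let $\varphi=Q_n\psi$ be a nonzero Herglotz wave. The lowest nonzero term of its Taylor series at $0$ is divisible by $Q_n$. By the Helmholtz equation, this term is harmonic.
\epf

\subsection{Proof of Corollary \ref{C:Lp}}

Suppose $f\ne0$ and a regular piece $\Sigma$ lies in $N_f$. By the Hausdorff--Young inequality, $\widehat f\in L^{p'}\subset L^2_{loc}$. Hence
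$$\varphi_\lambda(x)=\int_{S^{d-1}}e^{i\lambda x\cdot\omega}\widehat f(\lambda\omega)\,d\omega$$
is a Herglotz wave for almost every $\lambda$. It is nonzero for a set of $\lambda$ of positive measure.

The convolution of $f$ with any centered radial Gaussian vanishes on $\Sigma$. Thus
$$\int_0^\infty e^{-t\lambda^2}\varphi_\lambda(x)\lambda^{d-1}d\lambda=0,\qquad x\in\Sigma,\ t>0 .$$
Apply uniqueness for the Laplace transform at the points of a countable dense subset of $\Sigma$. It shows that $\varphi_\lambda|_\Sigma=0$ for almost every $\lambda$. By Lemma \ref{L:div}, $Q$ is $\lambda$-nodal for uncountably many $\lambda$. In case 1 it is not $\lambda$-nodal for any $\lambda$, and in case 2 we contradict Theorem \ref{T:cone}.
\epf

\section{Moment forms. Proof of Theorem \ref{T:moment}}\label{S:moment}

Let $f$ be real and rapidly decreasing, with first nonzero moment form $\Phi_M$. The polynomials
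$$T_k(x)=\int|x-y|^{2k}f(y)\,dy,\qquad k=0,1,\dots,$$
vanish on $N_f$. The next proposition needs no regularity at infinity.

\begin{Proposition}\label{P:moment}
Let a polynomial $Q$ of degree $n\ge1$ divide every $T_k$. Then $Q_n$ divides $\Phi_M$. If $n\ge M-1$, then $\Phi_M$ is harmonic and $Q$ is a translate of $Q_n$.
\end{Proposition}

\subsection{The generating series}

Consider the formal power series $F=\sum_kF_k$, where
$$F_k(\xi,s)=\frac1{k!}\int(\xi\cdot y+s|y|^2)^kf(y)\,dy .$$
The polynomial $k!\,F_k(-2x,1)=\int(|x-y|^2-|x|^2)^kf(y)\,dy$ is divisible by $Q$. Since $F_k$ is homogeneous, it is divisible by
$$\mathcal Q(\xi,s)=\sum_{i=0}^n(-2s)^iQ_{n-i}(\xi).$$
Hence $F=\mathcal QW$ for a formal power series $W$.

Give each $\xi_i$ weight $1$, and give $s$ weight $2$. The part of $F$ of weight $j$ is $e^{s\Delta}\Phi_j$, where $\Delta$ acts on $\xi$. The $i$-th term of $\mathcal Q$ has weight $n+i$. Comparing the lowest weights, we get
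$$e^{s\Delta}\Phi_M=Q_n\,\ell,$$
where $\ell$ is the lowest part of $W$ and has weight $M-n$. Setting $s=0$ proves the first assertion.

From now on assume $M-n\le1$. Then $\ell$ does not involve $s$, so it is a nonzero constant or linear form. It follows that $h=\Phi_M=Q_n\ell$ is harmonic.

Suppose $Q\ne Q_n$. Let $j\ge1$ be minimal with $A=Q_{n-j}\ne0$. In weight $M+j$ we have
$$e^{s\Delta}\Phi_{M+j}\equiv(-2s)^jA\ell\pmod{Q_n}.$$
Put $G=\Delta^{j-1}\Phi_{M+j}$, a form of degree $M-j+2$. Compare the coefficients of $s^{j-1}$, $s^j$ and $s^{j+1}$. For some form $U$ and some $c\neq0$ we obtain
\begin{equation}\label{E:G}
G=Q_nU,\qquad\Delta G\equiv cA\ell\pmod{Q_n},\qquad\Delta^2G=0 .
\end{equation}
The last equality holds because $\Delta^2G$ is divisible by $Q_n$ and has degree less than $n$.

\subsection{The case $j\ge2$ is impossible}

In this case $\Delta G$ has degree $M-j<n$. So $\Delta G=cA\ell$, and $A\ell$ is harmonic. Since
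$$\Delta(|\xi|^2A\ell)=(2d+4(M-j))A\ell,$$
the form $G-c'|\xi|^2A\ell$ is harmonic for some $c'\ne0$. It has degree $M-j+2$, so it is orthogonal to $A\ell$ on the unit sphere. Therefore
$$c'\int_{S^{d-1}}(A\ell)^2=\int_{S^{d-1}}GA\ell=\int_{S^{d-1}}h\,UA .$$
The last integral is zero, because $h$ is harmonic of degree $M$, whereas $UA$ is zero or has degree $M-2j+2<M$. Thus $A=0$, a contradiction.

\subsection{The case $j=1$}

We show that $A=a\cdot\nabla Q_n$ for some $a\in\R^d$.

If $\ell$ is constant, then $Q_n$ is harmonic and $U=b\cdot\xi$ is linear. By (\ref{E:G}), $cA\ell=\Delta G=2b\cdot\nabla Q_n$, as required.

If $\ell$ is linear, rotate the coordinates and multiply $f$ by a constant so that $\ell=\xi_1$. The harmonic form $h$ vanishes on $\{\xi_1=0\}$, so it is odd in $\xi_1$, and $Q_n$ is even in $\xi_1$. Now $U$ is quadratic, and (\ref{E:G}) gives
$$\Delta G=cA\xi_1+\beta Q_n,\qquad\beta\in\R .$$
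We compute the odd and even parts of $\Delta G$ with respect to $\xi_1$.

The odd part of $U$ is $\xi_1(b\cdot\xi)$ with $b_1=0$. So the odd part of $G$ is $(b\cdot\xi)h$, and the odd part of $\Delta G$ is $2\xi_1\,b\cdot\nabla Q_n$.

The even part of $\Delta G$ is harmonic and equals $\beta Q_n$ on $\{\xi_1=0\}$. The same is true of the even harmonic form
$$\beta\,\partial_1h=\beta Q_n+\beta\xi_1\partial_1Q_n .$$
The two forms have the same Cauchy data on this hyperplane, so they coincide. Adding the odd and even parts gives $cA=(2b+\beta e_1)\cdot\nabla Q_n$.

\subsection{End of the proofs}

We have shown that $Q_{n-1}=a\cdot\nabla Q_n$ for some $a$, with $a=0$ if $Q_{n-1}=0$. Replace $f$ and $Q$ by $f(\cdot-a)$ and $Q(\cdot-a)$. This preserves the hypotheses and the form $\Phi_M$, and it removes $Q_{n-1}$. Since $j\ge2$ is impossible, the translated polynomial equals $Q_n$. Proposition \ref{P:moment} is proved.

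We turn to Theorem \ref{T:moment}. Since $F\ne0$, the polynomials $T_k$ are not all zero. Let $Q$ be their greatest common divisor, of degree $n$. The polynomials $T_k/Q$ have no common factor, so their common real zeros form an algebraic set $V$ with $\dim V\le d-2$. Clearly $N_f\subset Q^{-1}(0)\cup V$.

If $n\le1$, then $Q^{-1}(0)$ is empty or a hyperplane, and we are done. Let $n\ge2$. If $\Phi_M$ is irreducible, then $n=M$, because $Q_n$ divides $\Phi_M$. If $M\le3$, then $n\ge M-1$. In both cases Proposition \ref{P:moment} places $Q^{-1}(0)$ in a translate of the zero set of the harmonic form $\Phi_M$.
\epf

The same conclusion holds if $Qf\ge0$, that is, if $f$ changes sign exactly where $Q$ does. Indeed, then $\int Qf\neq0$, and so $M\le n$.

\section{The case of a convex surface of frequencies}

\begin{Theorem}\label{T:convex}
Let $K\subset\R^d$ be any convex body. Let $Q$ have a definite leading form and satisfy (\ref{E:cert}). Then no nonzero function
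$$\varphi(x)=\int_{\partial K}e^{ix\cdot\xi}g(\xi)\,dS(\xi),\qquad g\in L^2(\partial K),$$
is divisible by $Q$. Neither is the Fourier transform of the indicator function of $K$.
\end{Theorem}
\pf After a translation, $K$ contains a ball $\{|\xi|\le\delta\}$. We check the steps of Sections 6 and 7.

The part of $\partial K$ in a ball of radius $r$ has area at most $Cr^{d-1}$, so the proof of (\ref{E:AH}) is unchanged. Definiteness gives $m\le C\jx^{-1}$, so (\ref{E:gain}) follows from (\ref{E:AH}). In Lemma \ref{L:psi}, the Paley--Wiener--Schwartz theorem now places the spectrum of $\psi$ in $K$.

In Lemma \ref{L:orth}, take $u_\varepsilon(x)=\chi(\delta\varepsilon x)u((1-\varepsilon)x)$, whose spectrum lies in the interior of $K$. This gives (\ref{E:one}), and (\ref{E:cert}) then forces $\psi=0$.

Finally, by the divergence theorem, $ix_1\int_Ke^{ix\cdot\xi}d\xi$ is a nonzero function of the stated form. Its density is the first component of the outer unit normal.
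\epf

For example, the Fourier transform of a convex body never vanishes on the surface $x_1^4+\dots+x_d^4=c$, $c>0$. By contrast, vanishing on a sphere is possible, and is the subject of the Pompeiu problem.

\section{Concluding remarks}\label{S:concl}

\begin{itemize}
\item Our orthogonality relations control the forms of degree at most $n-2$ in $Q$, but not $Q_{n-1}$. For surfaces regular at infinity, the missing step in Conjecture \ref{Conj} is the equality $Q_{n-1}=a\cdot\nabla Q_n$. We have proved it only when $\Phi_M/Q_n$ has degree at most one.

\item Some decay of the eigenfunctions is needed in statements of this kind. In $\R^3$, put
$$\rho_\pm^2=\tfrac12(x_1\pm x_2)^2+(x_3\mp\tfrac12)^2,\qquad\varphi_\lambda=J_0(\lambda\rho_+)-J_0(\lambda\rho_-).$$
Here $\rho_\pm$ are the distances to two skew lines, so $\Delta\varphi_\lambda=-\lambda^2\varphi_\lambda$. The common nodal set is the paraboloid $x_3=x_1x_2$, which is not a cone. Yet the family is even and entire in $\lambda$, and $|\varphi_\lambda(x)|\le2e^{(|x|+1/2)|{\rm Im}\,\lambda|}$.

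Thus the growth condition in \cite[Definition 3.1]{A2} does not by itself force conicity. The nodal version of the conjecture in \cite{A2} should be read with the additional requirement that the generating distribution has compact support. In this example it is carried by the two lines, so Conjecture \ref{Conj} is not affected.
\end{itemize}

\begin{thebibliography}{AQ2}
\bibitem[AH]{AH} S. Agmon, L. H\"ormander, Asymptotic properties of solutions of differential equations with simple characteristics, {\it J. Analyse Math.} 30 (1976), 1--38.
\bibitem[A1]{A1} M. Agranovsky, On a problem of injectivity for the Radon transform on a paraboloid, {\it Contemp. Math.} 251 (2000), 1--14.
\bibitem[A2]{A2} M. Agranovsky, Ruled nodal surfaces of Laplace eigenfunctions and injectivity sets for the spherical mean Radon transform in $\R^3$, arXiv:1504.01250.
\bibitem[ABK]{ABK} M. Agranovsky, C. Berenstein, P. Kuchment, Approximation by spherical waves in $L^p$-spaces, {\it J. Geom. Anal.} 6 (1996), 365--383.
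\bibitem[AQ1]{AQ1} M. Agranovsky, E. T. Quinto, Injectivity sets for the Radon transform over circles and complete systems of radial functions, {\it J. Funct. Anal.} 139 (1996), 383--414.
\bibitem[AQ2]{AQ2} M. Agranovsky, E. T. Quinto, Geometry of stationary sets for the wave equation in $\R^n$: the case of finitely supported initial data, {\it Duke Math. J.} 107 (2001), 57--84.
\bibitem[AVZ]{AVZ} M. Agranovsky, V. Volchkov, L. Zalcman, Conical uniqueness sets for the spherical Radon transform, {\it Bull. London Math. Soc.} 31 (1999), 231--236.
\bibitem[AK]{AK} G. Ambartsoumian, P. Kuchment, On the injectivity of the circular Radon transform, {\it Inverse Problems} 21 (2005), 473--485.
\bibitem[BR]{BR} J. Bourgain, Z. Rudnick, On the nodal sets of toral eigenfunctions, {\it Invent. Math.} 185 (2011), 199--237.
\bibitem[BC]{BC} M. Brelot, G. Choquet, Polyn\^omes harmoniques et polyharmoniques, {\it Second colloque sur les \'equations aux d\'eriv\'ees partielles}, Bruxelles, 1954, 45--66.
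\bibitem[BGT]{BGT} N. Burq, P. G\'erard, N. Tzvetkov, Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds, {\it Duke Math. J.} 138 (2007), 445--486.
\bibitem[CK]{CK} D. Colton, R. Kress, {\it Inverse Acoustic and Electromagnetic Scattering Theory}, Springer, Chapter 3.
\bibitem[EP]{EP} J.-P. Eckmann, C.-A. Pillet, Spectral duality for planar billiards, {\it Comm. Math. Phys.} 170 (1995), 283--313.
\bibitem[FGJ]{FGJ} A. Fern\'andez-Bertolin, K. Gr\"ochenig, P. Jaming, From Heisenberg uniqueness pairs to properties of the Helmholtz and Laplace equations, arXiv:1711.05520.
\bibitem[GJ]{GJ} K. Gr\"ochenig, P. Jaming, The Cram\'er--Wold theorem on quadratic surfaces and Heisenberg uniqueness pairs, arXiv:1608.06738.
\bibitem[HM]{HM} H. Hedenmalm, A. Montes-Rodr\'{\i}guez, Heisenberg uniqueness pairs and the Klein--Gordon equation, {\it Ann. of Math.} 173 (2011), 1507--1527.
\bibitem[H]{H} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, Springer.
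\bibitem[L]{L} N. Lev, Uniqueness theorems for Fourier transforms, {\it Bull. Sci. Math.} 135 (2011), 134--140.
\bibitem[RW]{RW} S. Rigat, F. Wielonsky, Boundary value problems and Heisenberg uniqueness pairs, arXiv:2304.02318.
\bibitem[Sj]{Sj} P. Sj\"olin, Heisenberg uniqueness pairs and a theorem of Beurling and Malliavin, {\it Bull. Sci. Math.} 135 (2011), 125--133.
\bibitem[Sr]{Sr} R. K. Srivastava, Non-harmonic cones are Heisenberg uniqueness pairs for the Fourier transform on $\R^n$, arXiv:1507.02624.
\end{thebibliography}
\end{document}
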